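\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\Gex{G^{\rm ex}}
\def\dex{d_{\rm ex}}

\begin{document}

\title[The $(p,1)$-total labelling conjecture for dense graphs]{Proof of the $(p,1)$-total labelling conjecture for large dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(p,1)$-total labelling of a graph is a total colouring by non-negative integers in which the label of each vertex differs by at least $p$ from the colours of the edges at that vertex. Havet and Yu conjectured that the integers $0,\dots,\Delta+2p-1$ suffice for every graph of maximum degree $\Delta$. The case $p=1$ is the total colouring conjecture. We prove the conjecture of Havet and Yu for every fixed $p$ and all sufficiently large graphs whose maximum degree is at least an arbitrarily small fixed proportion of their order. The bound $\Delta+2p-1$ is best possible.
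\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove a conjecture of Havet and Yu on total labellings for all sufficiently large graphs of linear maximum degree. The conjecture arises from channel assignment, and it extends the total colouring conjecture of Behzad and Vizing.

\subsection{The $(p,1)$-total Labelling Conjecture}

A \emph{$(p,1)$-total labelling} of a graph $G$ is a map $c:V(G)\cup E(G)\to\{0,\dots,K\}$ such that adjacent vertices get distinct values, adjacent edges get distinct values, and $|c(v)-c(e)|\ge p$ whenever $v$ is an endvertex of $e$. The least possible $K$ is the \emph{$(p,1)$-total number} $\lambda_p^T(G)$. Thus $\lambda_1^T(G)+1$ is the total chromatic number of $G$. Havet and Yu~\cite{HY} introduced this parameter. They showed that it always lies between $\Delta(G)+p-1$ and $2\Delta(G)+p-1$, and they proposed the following bound.

\begin{conjecture}\label{conj}
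Every graph $G$ satisfies $\lambda_p^T(G)\le\Delta(G)+2p-1$ for all $p\ge1$.
\end{conjecture}

Our main result confirms this for large dense graphs. It makes no assumption on the minimum degree, the connectivity or the expansion of $G$.

\begin{thm}\label{main}
For all $p\in\mathbb N$ and $\eps>0$ there is an $n_0$ such that every graph $G$ on $n\ge n_0$ vertices with $\Delta(G)\ge\eps n$ satisfies
\[
\lambda_p^T(G)\le\Delta(G)+2p-1.
\]
Moreover, the labelling can be chosen so that each vertex and each edge incident with it have distance at least $p$ even modulo $\Delta(G)+2p$.
\end{thm}

Havet and Yu~\cite{HY} showed that large complete graphs of even order attain this bound. Here is a short argument. Let $n$ be even and suppose that $K_n$ has a labelling with values in $\{0,\dots,n+2p-3\}$. A vertex whose label lies in $[p-1,n+p-2]$ is permitted exactly $n-1$ edge colours, so it sees all of them. The other vertices together miss at most $p(p-1)$ permitted colours. Only $2p-2$ values are not vertex labels, so at least $n-(2p-2)(2p-1)$ colours are forbidden at exactly $2p-1$ vertices. Since $n$ is even, each of these colours is also missed by a vertex at which it is permitted. This is impossible if $n\ge5p^2$. Disjoint unions of such cliques give examples of arbitrarily small density.

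Theorem~\ref{main} applies in particular to all large graphs of bounded independence number. It also shows that every large graph or its complement satisfies Conjecture~\ref{conj} for a given $p$. We do not prove the conjecture for graphs with $\Delta(G)=o(n)$, nor when $p$ is allowed to grow freely with $n$.

For $p\ge2$, earlier work established Conjecture~\ref{conj} for special classes. These include complete graphs and bipartite graphs~\cite{HY}, graphs of small maximum average degree~\cite{MoRa}, and planar graphs of large girth and large maximum degree~\cite{BMR}. For $p=2$ they also include outerplanar graphs~\cite{HIOU} and planar graphs of maximum degree at least $12$~\cite{YZWL}. Further bounds appear in~\cite{LLW}, and the complexity of computing $\lambda_p^T$ is studied in~\cite{HT}.

Much more is known for $p=1$. Molloy and Reed~\cite{MR} proved the total colouring conjecture up to an additive constant, and exact results for dense graphs were obtained in~\cite{HH,HMS,CFSconf}. Very recently, Chen, Folz and Shan~\cite[Theorem~1.3]{CFS} proved it for all graphs of sufficiently large maximum degree. So the case $p=1$ of Theorem~\ref{main} is due to them, and the new cases are those with $p\ge2$.

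They also showed that $\chi'(G)+3$ colours suffice for an edge-colouring which avoids one forbidden colour at each vertex~\cite[Theorem~1.5]{CFS}. Applying this within each residue class of colours modulo $2p-1$ gives $\lambda^T_p(G)\le\Delta(G)+6p-3$ for every graph $G$. For fixed $p\ge2$, we know of no better earlier bound that covers all large graphs with $\Delta(G)\ge\eps n$.

\subsection{Overall Structure of the Argument}

We may assume that $G$ is regular. We partition almost all of its vertices into a bounded number of `cores', each of which is a dense expander or a dense bipartite expander. This is a variant of the robust partition of K\"uhn, Lo, Osthus and Staden~\cite{KLOS}. The few edges outside the cores are `exceptional', and we colour them first. We then label the vertices of the cores, and we colour the edges of the cores last.

Treating exceptional edges first, subject to parity and balancing conditions, is a technique used by Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT}. Cores are also central to~\cite{CFS}, from which we take two edge-colouring results (Lemma~\ref{balance} and Theorem~\ref{palette}).

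Once a vertex is labelled, it has exactly one colour to spare. The main task is to choose the labels so that these spare colours remove every divisibility obstruction. There are three types of core.
\begin{enumerate}
\item[(i)] The core is non-bipartite and has at least as many vertices as there are colours. Then the spare colours can correct the parity of every colour class.
\item[(ii)] The core is non-bipartite and has fewer vertices, so it is almost complete. We give its vertices distinct labels, and we correct the remaining parities by choosing which labels are \emph{not} used.
\item[(iii)] The core is bipartite. Then each colour must be available equally often in the two vertex classes. We use the labels $0,2p-1,2(2p-1),\dots$ on one class and their successors on the other. The imbalances which these labels cause cancel in a telescoping sum. This is the only step that needs $p\ge2$.
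\end{enumerate}

In Section~\ref{sec:derive} we deduce Theorem~\ref{main} from three lemmas. Section~\ref{sec:tools} lists the tools that we need, and the three lemmas are proved in Sections~\ref{sec:frame}--\ref{sec:finish}.

\section{Notation}

All graphs are finite and simple. We write $a\ll b$ to mean that $a$ is at most a suitable non-decreasing positive function of $b$, so the constants in a hierarchy are chosen from right to left. We write $x^+:=\max\{x,0\}$ and $x^-:=\max\{-x,0\}$, and $\mathbf 1_S$ for the indicator function of a set $S$.

Given $p$, $\eps$ and a $\Delta$-regular graph $G$, we always put
\[
t:=2p-1,\qquad k:=\Delta+2p=\Delta+t+1,\qquad \mu:=\lceil 2t/\eps\rceil .
\]
We identify $\Z_k$ with $\{0,\dots,k-1\}$. Its elements are called \emph{labels} when assigned to vertices and \emph{colours} when assigned to edges. A colour \emph{covers} a vertex if it appears on an edge at that vertex. The \emph{window} of $a\in\Z_k$ is
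\[
I(a):=\{a-p+1,\dots,a+p-1\}\subseteq\Z_k .
\]
So $|I(a)|=t$, and $\alpha\in I(a)$ if and only if $a\in I(\alpha)$.

A \emph{circular labelling} of $G$ is a map $c:V(G)\cup E(G)\to\Z_k$ which is proper on the vertices, is proper on the edges, and satisfies $c(e)\notin I(c(v))$ whenever $v$ is an endvertex of $e$. Every circular labelling is a $(p,1)$-total labelling with values in $\{0,\dots,\Delta+2p-1\}$.

\section{Derivation of Theorem~\ref{main} from the Main Structural Results}\label{sec:derive}

\subsection{Frameworks}

Let $G$ be a $\Delta$-regular graph on $n$ vertices. Consider a partition of $V(G)$ into a set $V_0$ and non-empty sets called \emph{cores}. Each core $X$ is declared to be either \emph{plain} or \emph{bipartite}, and a bipartite core comes with a partition into two \emph{classes}. If $X$ is plain, let $H_X:=G[X]$. If $X$ is bipartite, let $H_X$ be the graph on $X$ formed by the edges of $G$ between its classes.

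An edge which lies in no $H_X$ is \emph{exceptional}. Let $\Gex$ be the spanning subgraph of $G$ formed by the exceptional edges, and let $\dex(v)$ be the degree of $v$ in $\Gex$. We call the partition a \emph{$(\beta,\nu)$-framework} if the following conditions hold, where $\ell:=2\lceil1/\nu\rceil+1$.
\begin{enumerate}
\item[(F1)] $|V_0|\le4\beta^3n$ and $e(\Gex)\le5\beta^3n^2$.
\item[(F2)] $\dex(v)\le\beta n$ for all $v\notin V_0$.
\item[(F3)] If $X$ is a plain core, then $|X|\ge\Delta-\beta^2n$, and every vertex outside $X$ has at least $\beta n/3$ non-neighbours in $X$.
\item[(F4)] Let $x,y$ be vertices of a plain core $X$ (possibly $x=y$), or vertices in different classes of a bipartite core $X$. Then $H_X$ contains at least $(\nu^3n)^{\ell-1}$ walks of length $\ell$ from $x$ to $y$.
\end{enumerate}
By (F2), every core and every class of a bipartite core has at least $\Delta-\beta n$ vertices. So if $\Delta\ge\eps n$ and $\beta\ll\eps$, there are at most $2/\eps$ cores.

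\begin{lemma}\label{frame}
For every $0<\eps\le1$ and every non-decreasing $g:(0,1]\to(0,1]$ there is an $n_0$ with the following property. Every $\Delta$-regular graph on $n\ge n_0$ vertices with $\Delta\ge\eps n$ has a $(\beta,\nu)$-framework for some $\beta,\nu>0$ satisfying $\nu\le g(\eps)$, $\beta\le g(\nu)$ and $1/n\le g(\beta)$.
\end{lemma}

\subsection{Prelabellings}

Fix a $(\beta,\nu)$-framework. A \emph{prelabelling} $c$ consists of a proper edge-colouring of $\Gex$ with colours from $\Z_k$, together with labels from $\Z_k$ on some of the vertices, such that the following conditions hold.
\begin{enumerate}
\item[(P1)] Labelled vertices which are adjacent in $G$ have distinct labels. If $v$ is labelled, then no colour in $I(c(v))$ covers $v$.
\item[(P2)] Each colour covers at most $\beta^2n$ vertices of each core.
\item[(P3)] Each label is used on at most $\mu$ vertices of each core.
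\end{enumerate}

Let $X$ be a core all of whose vertices are labelled. For $v\in X$, let $\Phi(v)$ be the set of colours which neither cover $v$ nor lie in $I(c(v))$. These are the colours available for the edges of $H_X$ at $v$. By (P1),
\begin{equation}\label{eq:spare}
|\Phi(v)|=k-t-\dex(v)=d_{H_X}(v)+1 .
\end{equation}
For $S\subseteq X$ and $\alpha\in\Z_k$, let $h_\alpha(S)$ be the number of vertices of $S$ covered by $\alpha$. Let $f_\alpha(S)$ be the number of $v\in S$ with $\alpha\in I(c(v))$, and let $\phi_\alpha(S)$ be the number of $v\in S$ with $\alpha\in\Phi(v)$. By (P1)--(P3),
\begin{equation}\label{eq:phi}
\phi_\alpha(S)=|S|-h_\alpha(S)-f_\alpha(S)\ge|S|-\beta^2n-t\mu .
\end{equation}

A plain core $X$ is \emph{balanced} if $\phi_\alpha(X)$ is odd for at most $|X|$ colours $\alpha$. A bipartite core with classes $A$ and $B$ is \emph{balanced} if
\begin{equation}\label{eq:bal}
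\sum_{\alpha\in F}|\phi_\alpha(A)-\phi_\alpha(B)|\le|F|+\beta n\qquad\text{for all }F\subseteq\Z_k .
\end{equation}

The next two lemmas share the following hypothesis.
\begin{enumerate}
\item[$(*)$] We have $p\ge2$ and $0<1/n\ll\beta\ll\nu\ll\eps,1/p$. The graph $G$ is $\Delta$-regular on $n$ vertices with $\Delta\ge\eps n$, and a $(\beta,\nu)$-framework of $G$ is given.
\end{enumerate}

\begin{lemma}\label{prelabel}
Assume $(*)$. Then there is a prelabelling in which every vertex is labelled and every core is balanced.
\end{lemma}

\begin{lemma}\label{finish}
Assume $(*)$. Then every prelabelling in which every vertex is labelled and every core is balanced extends to a circular labelling of $G$.
\end{lemma}

\subsection{Deriving Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
For $p=1$, the theorem asserts that $G$ has a total colouring with $\Delta(G)+2$ colours. By~\cite[Theorem~1.3]{CFS} this holds whenever $\Delta(G)$ is sufficiently large. So let $p\ge2$.

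Erd\H os and Kelly~\cite{EK} proved that every graph on $n$ vertices with maximum degree $\Delta$ is a subgraph of a $\Delta$-regular graph on at most $2n$ vertices. Labellings restrict to subgraphs. So after halving $\eps$, we may assume that $G$ is $\Delta$-regular.

Choose $g$, depending on $p$, so that the three inequalities in Lemma~\ref{frame} imply the hierarchy in $(*)$. If $n$ is large, Lemma~\ref{frame} gives a framework for which $(*)$ holds. Lemmas~\ref{prelabel} and~\ref{finish} then give a circular labelling of $G$, as required.
\end{proof}

\section{Tools}\label{sec:tools}

\subsection{Edge-colourings}

Besides Vizing's theorem~\cite{Vizing} that $\chi'(G)\le\Delta(G)+1$, we use two results of Chen, Folz and Shan. The first one balances an edge-colouring. As above, $h_\alpha(S)$ is the number of vertices of $S$ covered by the colour $\alpha$.

\begin{lemma}[{\cite[Lemma~2.3]{CFS}}]\label{balance}
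Suppose that a graph has a proper edge-colouring with $q\ge1$ colours. Let $\mathcal U$ be a family of disjoint sets of vertices, some of which are arranged in disjoint pairs. Then the graph has a proper edge-colouring with the same colours such that any two colours $\alpha,\alpha'$ satisfy
\begin{enumerate}
\item[{\rm(i)}] $|h_\alpha(S)-h_{\alpha'}(S)|\le2$ for every $S\in\mathcal U$;
\item[{\rm(ii)}] $|(h_\alpha(A)-h_\alpha(B))-(h_{\alpha'}(A)-h_{\alpha'}(B))|\le2$ for every pair $(A,B)$.
\end{enumerate}
\end{lemma}

The second one colours a dense expander with a prescribed set of colours at each vertex. We state it for simple graphs only.

\begin{thm}[{\cite[Theorem~2.4]{CFS}}]\label{palette}
For every $b>0$ and every odd $\ell\ge3$ there are $\eta>0$ and $m_0$ such that the following holds. Let $H$ be a graph. In the \emph{ordinary case} put $m:=|V(H)|$. In the \emph{bipartite case}, $H$ is bipartite with non-empty classes $A$ and $B$, and we put $m:=\max\{|A|,|B|\}$. Let $m\ge m_0$ and let $C$ be a finite set of colours. For each vertex $v$ let $P(v)\subseteq C$ have size $d_H(v)$, and put $V_\alpha:=\{v:\alpha\in P(v)\}$. Suppose that the following conditions hold.
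\begin{enumerate}
\item[{\rm(i)}] For every $\alpha\in C$, the number $|V_\alpha|$ is even in the ordinary case, and $|V_\alpha\cap A|=|V_\alpha\cap B|$ in the bipartite case.
\item[{\rm(ii)}] There are at least $bm^{\ell-1}$ walks of length $\ell$ from $x$ to $y$. This is required for all $x,y$ (including $x=y$) in the ordinary case, and for all $x,y$ in different classes in the bipartite case.
\item[{\rm(iii)}] Each $P(v)$ omits at most $\eta m$ colours of $C$. Each $V_\alpha$ omits at most $\eta m$ vertices of $H$ in the ordinary case, and at most $\eta m$ vertices of each class in the bipartite case.
\end{enumerate}
Then $H$ has a proper edge-colouring in which the set of colours at each vertex $v$ is $P(v)$.
\end{thm}

\subsection{Other Useful Results}

We need the Hajnal--Szemer\'edi theorem and a standard consequence of Hall's theorem.

\begin{thm}[\cite{HS}]\label{HSz}
If $q>\Delta(H)$, then $V(H)$ can be partitioned into $q$ (possibly empty) independent sets whose sizes differ by at most one.
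\end{thm}

\begin{fact}\label{hall}
A bipartite graph with two classes of size $m$ and minimum degree at least $m/2$ has a perfect matching.
\end{fact}

\section{Finding a Framework}\label{sec:frame}

We split $G$ along sparse cuts, and record almost bipartite parts, for as long as possible. The parts of the final partition must then expand.

\begin{proof}[Proof of Lemma~\ref{frame}]
Let $L:=\lfloor4/\eps\rfloor$. Choose constants
\[
0<1/n_0\ll\beta_1\ll\nu_1\ll\beta_2\ll\nu_2\ll\dots\ll\nu_L\ll\beta_{L+1}\ll\eps ,
\]
so that in particular $\nu_j\le g(\eps)$, $\beta_j\le g(\nu_j)$ and $1/n_0\le g(\beta_j)$ for all $j\le L$. Let $G$ be as in the lemma.

A \emph{split} of $G$ is a partition of $V(G)$ into parts of size at least $\Delta/2$, where each part is declared plain or bipartite, and each bipartite part is divided into two classes. An edge is \emph{bad} if it joins two parts or lies inside a class. The \emph{rank} of a split is the number of plain parts plus twice the number of bipartite parts. So the rank is at most $L$.

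Let $j$ be maximal such that some split of rank at least $j$ has at most $\beta_j^4n^2$ bad edges. The split with a single plain part shows that $j\ge1$. Among the splits of rank at least $j$, fix one with the fewest bad edges. Put $\beta:=\beta_j$ and $\nu:=\nu_j$. The maximality of $j$ has the following consequence.
\begin{enumerate}
\item[$(\dagger)$] No split of larger rank has at most $20\nu n^2/\eps$ more bad edges than our split.
\end{enumerate}

Let $V_0$ be the set of vertices incident with more than $\beta n/2$ bad edges. The cores and their classes are obtained from the parts and their classes by deleting $V_0$. Then $|V_0|\le4\beta^3n$, and every exceptional edge is bad or meets $V_0$. This gives (F1) and (F2).

Every part $P$ satisfies $|P|(\Delta-|P|)\le\beta^4n^2$. Since $|P|\ge\Delta/2$, it follows that $|P|\ge\Delta-\beta^3n$. So every core has at least $\Delta-5\beta^3n$ vertices.

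Let $P$ be a plain part and let $X:=P\setminus V_0$. Suppose that a vertex $v$ has at least $\Delta-\beta n/2$ neighbours in $P$. Then $v\in P$, as otherwise moving $v$ into $P$ would give a split of the same rank with fewer bad edges. Hence $v\notin V_0$, and so $v\in X$. Thus every vertex outside $X$ has at least $\beta n/2-5\beta^3n\ge\beta n/3$ non-neighbours in $X$. This proves (F3).

It remains to prove (F4). Let $P$ be any part, $X:=P\setminus V_0$ and $H:=H_X$. If $X$ is bipartite, its \emph{sides} are its two classes, and they are \emph{opposite} to each other. If $X$ is plain, its only side is $X$, and this side is opposite to itself. For $S\subseteq X$, let $N^*(S)$ be the set of vertices of $X$ which have at least $\nu^3n$ neighbours in $S$ in the graph $H$.

\medskip
\noindent\textbf{Claim.} \emph{Suppose that $S$ is contained in a side and that $|S|\ge\Delta-\beta n$. Then $|N^*(S)|\ge|S|+\nu n$, or $N^*(S)$ is the whole opposite side.}
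\medskip

\noindent Put $T:=N^*(S)$ and suppose that $|T|<|S|+\nu n$. Consider the ordered pairs $(x,y)$ with $xy\in E(G)$. At most $\beta n^2+\nu^3n^2\le\nu n^2$ of them have $x\in S$ and $y\notin T$. Since $G$ is regular, at most $\Delta(|T|-|S|)+\nu n^2\le2\nu n^2$ of them have $x\notin S$ and $y\in T$. Call an edge \emph{stray} if it arises from a pair of either kind. So there are at most $3\nu n^2$ stray edges.

Partition $P$ into
\[
Y_1:=S\cap T,\qquad Y_2:=(S\setminus T)\cup(T\setminus S),\qquad Y_3:=P\setminus(S\cup T).
\]
A non-stray edge which meets $Y_1$ lies inside $Y_1$. A non-stray edge which meets $Y_2$ joins $S\setminus T$ to $T\setminus S$. So every edge leaving some $Y_i$ is stray or bad, and there are at most $4\nu n^2$ such edges. If $|Y_i|<\Delta/2$, then at least $|Y_i|\Delta/2$ edges leave $Y_i$, and hence $|Y_i|\le8\nu n/\eps$.

If two of the $Y_i$ had size at least $\Delta/2$, we could divide $P$ into one of them and the rest, both of the same type as $P$. This would contradict $(\dagger)$. Since $S\subseteq Y_1\cup Y_2$, it follows that one of $Y_1,Y_2$ has size at least $\Delta/2$, and that the other two sets $Y_i$ have size at most $8\nu n/\eps$.

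Suppose that $P$ is plain and that $Y_2$ is the large set. Declare $P$ bipartite, with classes $S\setminus T$ and $P\setminus(S\setminus T)$. Every new bad edge is stray or meets $Y_1\cup Y_3$, which again contradicts $(\dagger)$. So if $P$ is plain, then $Y_1$ is the large set, and $|X\setminus S|\le16\nu n/\eps$. If $P$ is bipartite, then the class containing $S$ is a subset of $S\cup Y_3$.

In both cases $S$ contains all but at most $16\nu n/\eps$ vertices of its side. Since $\delta(H)\ge\Delta-\beta n$, every vertex of the opposite side lies in $T$. This proves the claim.

\medskip
Given $x\in X$, put $S_1:=N_H(x)$ and $S_{i+1}:=N^*(S_i)$. By induction, each vertex of $S_i$ is reached from $x$ by at least $(\nu^3n)^{i-1}$ walks of length $i$. By the claim, the sizes of the $S_i$ increase by at least $\nu n$ in each step until some $S_i$ is a whole side. From then on every $S_i$ is a whole side. As $\ell=2\lceil1/\nu\rceil+1$ is odd, $S_\ell$ is the side opposite to the side containing $x$. This proves (F4).
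\end{proof}

\section{Colouring the Exceptional Edges}\label{sec:exc}

Call a plain core $X$ \emph{large} if $|X|\ge k$, and \emph{small} otherwise. In this section we colour $\Gex$ and label $V_0$. A plain core may need almost all of the $k$ labels, so it cannot simply avoid those used on $V_0$. We therefore place these labels inside the plain cores at the same time.

\begin{lemma}\label{exc}
Assume $(*)$. Then there is a prelabelling with the following properties, where $W$ is the set of labelled vertices and $\Lambda$ is the set of labels used.
\begin{enumerate}
\item[{\rm(E1)}] $V_0\subseteq W$ and $|\Lambda|\le\beta^2n$.
\item[{\rm(E2)}] If $X$ is a large core, then $X\setminus W$ has a partition into at most $k-|\Lambda|$ independent sets of size at most $\mu$.
\item[{\rm(E3)}] If $X$ is a small core, then each label in $\Lambda$ is used on exactly one vertex of $X$.
\item[{\rm(E4)}] If $X$ is a bipartite core with classes $A$ and $B$, then $X\cap W=\emptyset$ and $||A|-|B||\le\beta^2n$. Moreover, the numbers
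\[
\delta_\alpha:=(|A|-h_\alpha(A))-(|B|-h_\alpha(B))
\]
satisfy $\sum_{\alpha\in F}|\delta_\alpha|\le|F|+\beta^2n$ for all $F\subseteq\Z_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta:=\beta^{4/3}$.

\smallskip
\noindent\textbf{Step 1: Grouping the vertices outside the small cores.}
Let $V'$ be the set of vertices which lie in no small core. Let $Y$ be the set of those vertices of $V'$ which have at least $\theta n$ neighbours outside $V'$. All edges leaving $V'$ are exceptional, so (F1) gives $|Y|\le5\beta^{5/3}n\le\theta n$. Hence the graph obtained from $G[V']$ by making $Y$ into a clique still has maximum degree at most $\Delta$.

By Theorem~\ref{HSz}, this graph has a partition into $\Delta+1$ independent sets of size at most $\lceil1/\eps\rceil\le\mu$. We call these sets \emph{groups}. Each group contains at most one vertex of $Y$. So (F3) implies that every group $Q$ and every small core $X$ satisfy
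\begin{equation}\label{eq:nonnbrs}
|X\setminus N_G(Q)|\ge\beta n/3-\mu\theta n\ge\beta n/4 .
\end{equation}

Take the groups which meet $V_0$ and delete from them all vertices of bipartite cores. Let $Q_1,\dots,Q_r$ be the resulting sets, and let $W_0$ be their union. Then
\[
r\le4\beta^3n\qquad\text{and}\qquad|W_0|\le4\mu\beta^3n .
\]
If $X$ is a large core, the other $\Delta+1-r$ groups induce a partition of $X\setminus W_0$. We will use exactly $r$ labels, and we will label no vertex of a large core outside $W_0$. So (E1) and (E2) will hold.

\smallskip
\noindent\textbf{Step 2: A balanced colouring of $\Gex$.}
By Vizing's theorem, $\Gex$ has a proper edge-colouring with the colours $0,\dots,\Delta$. We keep the $t$ colours $\Delta+1,\dots,k-1$ in reserve. Apply Lemma~\ref{balance}, where $\mathcal U$ consists of the plain cores and the classes of the bipartite cores, and the two classes of each bipartite core are paired. By (F1), every colour then covers at most
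\begin{equation}\label{eq:cover}
\frac{2e(\Gex)}{\Delta+1}+2\le\frac{10\beta^3n}{\eps}+2
\end{equation}
vertices of each set in $\mathcal U$.

Consider a bipartite core with classes $A$ and $B$, and put $\sigma:=|A|-|B|$. Since $G$ is regular,
\[
\sum_{v\in A}\dex(v)-\sum_{v\in B}\dex(v)=\Delta\sigma .
\]
Hence $|\sigma|\le10\beta^3n/\eps$ and $\sum_{\alpha=0}^{\Delta}\delta_\alpha=(\Delta+1)\sigma-\Delta\sigma=\sigma$. Any two of $\delta_0,\dots,\delta_\Delta$ differ by at most two. If both signs occur among them, they all lie in $\{-1,0,1\}$. Otherwise their absolute values sum to $|\sigma|$. Each reserve colour $\alpha$ has $\delta_\alpha=\sigma$. So at this stage
\begin{equation}\label{eq:delta}
\sum_{\alpha\in F}|\delta_\alpha|\le|F|+(t+1)|\sigma|\qquad\text{for all }F\subseteq\Z_k .
\end{equation}

\smallskip
\noindent\textbf{Step 3: Labelling $W_0$.}
We choose distinct labels $a_1,\dots,a_r\in\{p-1,\dots,\Delta-p+1\}$ in turn. Let $E_i$ denote the set of exceptional edges which meet $Q_i$ and have a colour in $I(a_i)$. We require that no edge of $E_i$ joins $Q_i$ to the set
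\[
U_i:=W_0\cup V(E_1)\cup\dots\cup V(E_{i-1}).
\]
We have $|U_i|\le(t+1)|W_0|$. So at most $\mu(t+1)|W_0|$ edges join $Q_i$ to $U_i$, and each of them rules out at most $t$ values of $a_i$. Since $\mu t(t+1)|W_0|+r<\Delta/2$, a suitable $a_i$ exists.

Give the label $a_i$ to all vertices of $Q_i$, and let $\Lambda:=\{a_1,\dots,a_r\}$. Recolour each edge of $E_i$ of colour $\alpha$ with the reserve colour $\alpha-a_i+\Delta+p$. The sets $V(E_i)$ are pairwise disjoint, so the edge-colouring remains proper. The windows $I(a_i)$ contain no reserve colour, so (P1) now holds.

Each reserve colour covers at most $2|W_0|$ vertices. Together with~\eqref{eq:cover}, this gives (P2). We have recoloured at most $t|W_0|$ edges, and each of them changes the left hand side of~\eqref{eq:delta} by at most four. Since $(t+1)|\sigma|+4t|W_0|\le\beta^2n$, we obtain (E4).

\smallskip
\noindent\textbf{Step 4: Placing $\Lambda$ in the small cores.}
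For each small core $X$ and each $i\le r$ in turn, we give the label $a_i$ to one unlabelled vertex $v\in X\setminus N_G(Q_i)$ with $\dex(v)\le\theta n$, in such a way that (P1) is preserved. From $X\setminus N_G(Q_i)$ we have to exclude
\begin{itemize}
\item at most $r$ vertices which are already labelled;
\item at most $10\beta^{5/3}n$ vertices $v$ with $\dex(v)>\theta n$;
\item at most $t\beta^2n$ vertices covered by a colour in $I(a_i)$;
\item at most $2\theta n/\eps$ neighbours of the vertices labelled $a_i$ in other small cores.
\end{itemize}
This is fewer than $\beta n/4$ vertices in total. So by~\eqref{eq:nonnbrs} we can choose $v$. Now (E3) holds, and (P3) is clear from the construction.
\end{proof}

\section{Labelling the Cores}\label{sec:label}

In this section we prove Lemma~\ref{prelabel}. Assume $(*)$, and start with the prelabelling and the sets $W$ and $\Lambda$ given by Lemma~\ref{exc}. We label the rest of each core in turn, using only labels outside $\Lambda$ and maintaining (P1)--(P3). The edge-colouring does not change. So a core which has been made balanced stays balanced.

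Let $X$ be the next core. A label $a\notin\Lambda$ is \emph{blocked} at $v\in X\setminus W$ if a colour in $I(a)$ covers $v$, or if $v$ has a neighbour with label $a$ in an earlier core. The next lemma shows that we may prescribe the set of labels used on $X\setminus W$ almost arbitrarily.

\begin{lemma}\label{place}
Let $\mathcal Q$ be a family of disjoint subsets of $X\setminus W$, each of size at most $\mu$. Let $M\subseteq\Z_k\setminus\Lambda$ satisfy $|M|\ge\max\{|\mathcal Q|,2\sqrt\beta n\}$. Then the sets in $\mathcal Q$ can be given distinct labels from $M$ so that no set receives a label which is blocked at one of its vertices.
\end{lemma}

\begin{proof}
Each exceptional edge at a vertex $v$ blocks $t$ labels at most through its colour, and at most one more through its other endvertex. So by (F2), each set in $\mathcal Q$ excludes at most $\mu(t+1)\beta n\le\sqrt\beta n$ labels.

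Conversely, by (P3) a label $a\in M$ is used on at most $2\mu/\eps$ vertices of earlier cores. So (P2) and (F2) show that $a$ is blocked at no more than $t\beta^2n+2\mu\beta n/\eps\le\sqrt\beta n$ vertices of $X$.

Add empty sets to $\mathcal Q$ until $|\mathcal Q|=|M|$, and join each set to the labels in $M$ which it may receive. By Fact~\ref{hall}, the resulting bipartite graph has a perfect matching.
\end{proof}

We only apply Lemma~\ref{place} to families of independent sets. Giving each vertex the label of its set then preserves (P1) and (P3).

\subsection{Large Cores}

Let $X$ be large. Apply Lemma~\ref{place} to the partition in (E2), with $M:=\Z_k\setminus\Lambda$. There are only $k\le|X|$ colours, so $X$ is balanced.

\subsection{Small Cores}

Let $X$ be small and put $j:=k-|X|$. By (F3) we have $1\le j\le2\beta^2n$. So we can choose a set $R\subseteq\Z_k\setminus\Lambda$ of $2j$ labels, any two of which have distance at least $p$ in $\Z_k$.

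Consider any $Z\subseteq R$ with $|Z|=j$. By (E3), we have $|X\setminus W|=k-|\Lambda|-j$. Apply Lemma~\ref{place} to the singletons of $X\setminus W$, with $M:=\Z_k\setminus(\Lambda\cup Z)$. This labels $X$ so that every label outside $Z$ is used exactly once and no label in $Z$ is used. Each $\alpha\in R$ satisfies $I(\alpha)\cap R=\{\alpha\}$. So by~\eqref{eq:phi},
\[
\phi_\alpha(X)=|X|-h_\alpha(X)-t+\mathbf 1_Z(\alpha)\qquad\text{for all }\alpha\in R .
\]

We now choose $Z$. Let $R_{\rm odd}$ be the set of $\alpha\in R$ for which $|X|-h_\alpha(X)-t$ is odd. This set does not depend on $Z$. If $|R_{\rm odd}|\ge j$, take $Z\subseteq R_{\rm odd}$. Then $\phi_\alpha(X)$ is even for all $\alpha\in Z$. Otherwise take $Z\supseteq R_{\rm odd}$. Then $\phi_\alpha(X)$ is even for all $\alpha\in R\setminus Z$. In both cases $\phi_\alpha(X)$ is odd for at most $k-j=|X|$ colours, so $X$ is balanced.

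\subsection{Bipartite Cores}

Let $X$ be bipartite with classes $A$ and $B$. By (E4), no vertex of $X$ is labelled yet. Call an integer $i$ with $0\le i<\lfloor k/t\rfloor$ \emph{usable} if neither $it$ nor $it+1$ lies in $\Lambda$. Since $t\ge3$, all the labels $it$ and $it+1$ in this range are distinct. So at most $|\Lambda|$ of these integers $i$ are not usable.

Put $q_A:=\lceil|A|/\mu\rceil$ and $q_B:=\lceil|B|/\mu\rceil$. The definition of $\mu$ gives
\[
2\sqrt\beta n\le\frac{\Delta}{2\mu}\le q_A,q_B\le\frac{\Delta}{2t}+1 .
\]
So we may let $J_A$ consist of the $q_A$ smallest usable integers, and $J_B$ of the $q_B$ smallest ones.

All edges inside $A$ are exceptional, so $\Delta(G[A])\le\beta n<q_A$. By Theorem~\ref{HSz}, $A$ has a partition into $q_A$ independent sets of size at most $\mu$. Use Lemma~\ref{place} to give these sets the labels $it$ with $i\in J_A$. In the same way, label $B$ with the labels $it+1$ with $i\in J_B$. The two sets of labels are disjoint, so (P1) and (P3) still hold.

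It remains to show that $X$ is balanced. Regard $f(A):=(f_\alpha(A))_{\alpha\in\Z_k}$ and $f(B)$ as vectors, and let $\|\cdot\|$ be the $\ell_1$-norm. Each label is used at most $\mu$ times on $A$, and $\mu q_A-|A|<\mu$. The same holds for $B$. Hence
\[
\Big\|f(A)-\mu\sum_{i\in J_A}\mathbf 1_{I(it)}\Big\|\le\mu t
\qquad\text{and}\qquad
\Big\|f(B)-\mu\sum_{i\in J_B}\mathbf 1_{I(it+1)}\Big\|\le\mu t .
\]
Let $J:=J_A\cap J_B$. By (E4), at most $\beta^2n/\mu+1$ integers lie in $(J_A\cup J_B)\setminus J$. Since $it+p=(i+1)t-p+1$, we have
\[
\mathbf 1_{I(it)}-\mathbf 1_{I(it+1)}=\mathbf 1_{\{it-p+1\}}-\mathbf 1_{\{(i+1)t-p+1\}} .
\]
The sum of these differences over a run of consecutive integers $i$ telescopes, and so has norm at most two. The set $J$ is a union of at most $|\Lambda|+1$ such runs. Altogether,
\begin{equation}\label{eq:telescope}
\|f(A)-f(B)\|\le2\mu t+t(\beta^2n+\mu)+2\mu(|\Lambda|+1)\le\beta n/2 .
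\end{equation}
By~\eqref{eq:phi} we have $\phi_\alpha(A)-\phi_\alpha(B)=\delta_\alpha-(f_\alpha(A)-f_\alpha(B))$. So (E4) and~\eqref{eq:telescope} imply~\eqref{eq:bal}, and $X$ is balanced.

We have now dealt with all three types of core. The vertices of $V_0$ are labelled by (E1), so Lemma~\ref{prelabel} follows.\qed

\section{Colouring the Edges of the Cores}\label{sec:finish}

By~\eqref{eq:spare}, each vertex of a core must discard exactly one of its available colours. We choose these colours so that Theorem~\ref{palette} applies.

\begin{proof}[Proof of Lemma~\ref{finish}]
Fix a core $X$ and put $H:=H_X$. As before, the \emph{sides} of $X$ are its classes if $X$ is bipartite, and $X$ itself if $X$ is plain.

\smallskip
\noindent\textbf{Step 1: Deciding how often each colour is discarded.}
For each side $S$ and each colour $\alpha$ we define an integer $m_\alpha(S)\ge0$, so that
\begin{equation}\label{eq:m}
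\sum_{\alpha\in\Z_k}m_\alpha(S)=|S|
\qquad\text{and}\qquad
\sum_{\alpha\in F}m_\alpha(S)\le\frac{4|F|}{\eps}+\beta n\quad\text{for all }F\subseteq\Z_k .
\end{equation}

Suppose first that $X$ is plain. Let $O$ be the set of colours $\alpha$ for which $\phi_\alpha(X)$ is odd. By~\eqref{eq:spare} we have $\sum_\alpha\phi_\alpha(X)=2e(H)+|X|$, so $|X|-|O|$ is even. It is non-negative because $X$ is balanced. Write $(|X|-|O|)/2=\sum_\alpha z_\alpha$ with non-negative integers $z_\alpha$ which are as equal as possible. Put $m_\alpha(X):=\mathbf 1_O(\alpha)+2z_\alpha$. Then $m_\alpha(X)\le3+1/\eps$, so~\eqref{eq:m} holds. Moreover,
\begin{equation}\label{eq:even}
\phi_\alpha(X)-m_\alpha(X)\text{ is even for every }\alpha .
\end{equation}

Suppose next that $X$ is bipartite with classes $A$ and $B$. Put $D_\alpha:=\phi_\alpha(A)-\phi_\alpha(B)$. By~\eqref{eq:spare} and~\eqref{eq:bal},
\[
\sum_\alpha D_\alpha=|A|-|B|
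\qquad\text{and}\qquad
\sum_\alpha|D_\alpha|\le k+\beta n\le|A|+|B| .
\]
Hence
\[
|A|-\sum_\alpha D_\alpha^+=|B|-\sum_\alpha D_\alpha^-\ge0 .
\]
Write this number as $\sum_\alpha z_\alpha$ with non-negative integers $z_\alpha$ which are as equal as possible, so that $z_\alpha\le2/\eps$. Put $m_\alpha(A):=D_\alpha^++z_\alpha$ and $m_\alpha(B):=D_\alpha^-+z_\alpha$. Then~\eqref{eq:m} follows from~\eqref{eq:bal}. Moreover,
\begin{equation}\label{eq:equal}
\phi_\alpha(A)-m_\alpha(A)=\phi_\alpha(B)-m_\alpha(B)\text{ for every }\alpha .
\end{equation}

\smallskip
\noindent\textbf{Step 2: Choosing the discarded colours.}
Let $S$ be a side. Form a bipartite graph in which one class is $S$ and the other consists of $m_\alpha(S)$ copies of each colour $\alpha$. Join $v\in S$ to all copies of the colours in $\Phi(v)$.

At most $\beta n+t$ colours lie outside $\Phi(v)$. So by~\eqref{eq:m}, each $v\in S$ is non-adjacent to at most $6\beta n/\eps$ copies. By~\eqref{eq:phi}, each copy is non-adjacent to at most $\beta^2n+t\mu$ vertices of $S$. Both classes have size $|S|\ge\eps n/2$, so Fact~\ref{hall} gives a perfect matching. Obtain $P(v)$ from $\Phi(v)$ by deleting the colour matched to $v$. By~\eqref{eq:spare}, we have $|P(v)|=d_H(v)$.

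\smallskip
\noindent\textbf{Step 3: Colouring $H$.}
We apply Theorem~\ref{palette} to $H$, with $C:=\Z_k$, $\ell:=2\lceil1/\nu\rceil+1$ and $b:=\nu^{3\ell}$. We use the ordinary case if $X$ is plain and the bipartite case otherwise. The constants $\eta$ and $m_0$ depend only on $\nu$, and $\eps n/2\le m\le n$. So our hierarchy gives $m\ge m_0$ and $2\beta n\le\eta m$.

For every side $S$ we have $|V_\alpha\cap S|=\phi_\alpha(S)-m_\alpha(S)$. So condition~(i) follows from~\eqref{eq:even} or~\eqref{eq:equal}. Condition~(ii) follows from (F4). For condition~(iii), note that each $P(v)$ omits at most $\beta n+t+1\le2\beta n$ colours. Also, by~\eqref{eq:phi} and~\eqref{eq:m}, each $V_\alpha$ omits at most $\beta^2n+t\mu+4/\eps+\beta n\le2\beta n$ vertices of each side.

Thus $H$ has a proper edge-colouring in which every edge at $v$ has a colour in $P(v)\subseteq\Phi(v)$. Such a colour appears on no exceptional edge at $v$ and lies outside $I(c(v))$. The cores are disjoint, so we can do this for all of them. Every edge of $G$ is then coloured, and by (P1) the result is a circular labelling of $G$.
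\end{proof}

\begin{thebibliography}{99}

\bibitem{BMR} F.~Bazzaro, M.~Montassier and A.~Raspaud, $(d,1)$-total labelling of planar graphs with large girth and high maximum degree, \emph{Discrete Math.} \textbf{307} (2007), 2141--2151.

\bibitem{CFSconf} G.~Chen, F.~Folz and S.~Shan, A proof of the Conformability Conjecture, arXiv:2612.08238.

\bibitem{CFS} G.~Chen, F.~Folz and S.~Shan, Total coloring of multigraphs, arXiv:2612.22204.

\bibitem{CKLOT} B.~Csaba, D.~K\"uhn, A.~Lo, D.~Osthus and A.~Treglown, Proof of the $1$-factorization and Hamilton decomposition conjectures, \emph{Mem. Amer. Math. Soc.} \textbf{244} (2016), no.~1154.

\bibitem{EK} P.~Erd\H os and P.~Kelly, The minimal regular graph containing a given graph, \emph{Amer. Math. Monthly} \textbf{70} (1963), 1074--1075.

\bibitem{HS} A.~Hajnal and E.~Szemer\'edi, Proof of a conjecture of P.~Erd\H os, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

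\bibitem{HIOU} T.~Hasunuma, T.~Ishii, H.~Ono and Y.~Uno, A tight upper bound on the $(2,1)$-total labeling number of outerplanar graphs, arXiv:0911.4590.

\bibitem{HT} F.~Havet and S.~Thomass\'e, Complexity of $(p,1)$-total labelling, \emph{Discrete Appl. Math.} \textbf{157} (2009), 2859--2870.

\bibitem{HY} F.~Havet and M.-L.~Yu, $(p,1)$-total labelling of graphs, \emph{Discrete Math.} \textbf{308} (2008), 496--513.

\bibitem{HMS} O.~Henderschedt, J.~McDonald and S.~Shan, Total coloring graphs with large minimum degree, arXiv:2507.05548.

\bibitem{HH} A.\,J.\,W.~Hilton and H.\,R.~Hind, The total chromatic number of graphs having large maximum degree, \emph{Discrete Math.} \textbf{117} (1993), 127--140.

\bibitem{KLOS} D.~K\"uhn, A.~Lo, D.~Osthus and K.~Staden, The robust component structure of dense regular graphs and applications, \emph{Proc. London Math. Soc.} \textbf{110} (2015), 19--56.

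\bibitem{LLW} K.-W.~Lih, D.\,D.-F.~Liu and W.~Wang, On $(d,1)$-total numbers of graphs, \emph{Discrete Math.} \textbf{309} (2009), 3767--3773.

\bibitem{MR} M.~Molloy and B.~Reed, A bound on the total chromatic number, \emph{Combinatorica} \textbf{18} (1998), 241--280.

\bibitem{MoRa} M.~Montassier and A.~Raspaud, $(d,1)$-total labeling of graphs with a given maximum average degree, \emph{J. Graph Theory} \textbf{51} (2006), 93--109.

\bibitem{Vizing} V.\,G.~Vizing, On an estimate of the chromatic class of a $p$-graph, \emph{Diskret. Analiz} \textbf{3} (1964), 25--30.

\bibitem{YZWL} Y.~Yu, X.~Zhang, G.~Wang and J.~Li, $(2,1)$-total labeling of planar graphs with large maximum degree, arXiv:1105.1908.

\end{thebibliography}

\end{document}
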